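\documentclass[draftcls,onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of the Transmission Capacity Theorem for Clustered
Wireless Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a wireless network with Rayleigh fading, the transmission capacity is
the same for Poisson clustered transmitters as for Poisson transmitters,
provided that the permitted outage probability does not exceed an explicit
threshold. This theorem is due to Ganti and Haenggi. We give a short proof
of it, with the same threshold. The cluster of the intended transmitter and
all other clusters are merged into one integral, and the theorem follows in
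one line from an elementary estimate of the integrand. The same estimate
improves the known bounds on the capacity at a fixed density of clusters.
From stochastic geometry we need only the Mecke equation and the generating
functional of the Poisson point process.
\end{abstract}

\section{Introduction}

Clustering of the transmitters affects a wireless link in two opposite
ways. The intended transmitter has neighbors in its own cluster, and these
add interference. The remaining interferers are grouped together and leave
large vacant regions, which helps. Ganti and Haenggi \cite{GH} showed that
under a sufficiently strict outage constraint the second effect never
outweighs the first: no choice of the number and size of the clusters
supports a higher density of transmitters than the Poisson point process
(PPP). In this paper we obtain their theorem by comparing the two effects
within a single inequality.

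\subsection{Related Work}

Transmission capacity was introduced by Weber et al.\ \cite{Weber05} and is
surveyed in \cite{WA}. The success probability in a PPP with Rayleigh
fading is derived in \cite{BBM}. For more general node distributions,
\cite{GGH,GAH} give asymptotic results as the density of interferers tends
to zero. B{\l}aszczyszyn and Yogeshwaran \cite{BY} compare cluster
processes with the PPP in the directionally convex order. They point out
that the order cannot be expected to hold for the Palm versions, which are
the ones that matter here.

The theorem in question is \cite[Theorem~2]{GH}, and we are not aware of a
proof other than the original one. (Throughout, we refer to the arXiv
version of \cite{GH}.) That proof starts from the Palm distribution of a
cluster process and derives the success probability as a product of two
factors (Lemmas 1, 2 and 4 there). Achievability follows from a bound
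involving the self-convolution of the scattering density (Lemmas 5 and 10).
For the converse (Lemma 11), the two factors are estimated separately in
terms of the function $\nu(t)=(e^{-t}-1+t)/t$, using the proof of Lemma 8.
A contradiction is then reached with the help of a limit in the cluster
size, a rational bound on $\nu$, and an inequality between a linear and an
exponential function.

Several of our ingredients are known. The formula in Lemma~\ref{lem:ps}
below is \cite[Lemma~4]{GH}. We rederive it by conditioning on the parent
points, which is the standard approach to Palm distributions of shot noise
Cox processes \cite{Moller,CMW}; see also Miyoshi \cite{Miyoshi}. The use
of Jensen's inequality is taken from \cite[Lemma~5]{GH}. The inequality
$1-e^{-t}\geq t/(1+t)$ occurs in \cite[Lemma~6]{GH}, but there the cluster
of the transmitter is discarded, and the resulting bound cannot give the
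theorem. Our upper bound on the success probability has the shape of
Janson's inequality \cite{Janson}. It is also a relaxation of the
two-factor bound displayed after \cite[Lemma~6]{GH}. We prove it directly
and use neither result.

\subsection{Main contributions and organization of the paper}

The simplification is to merge the two factors \emph{before} estimating
them. If the parents have intensity $\lambda_p$ and the scattering density
is $f$, then both factors are controlled by one integral against
$(\lambda_p+f(y))\dd y$. This gives a two-sided bound on the success
probability under which the outage constraint becomes linear in the
intensity and the mean cluster size. Both halves of the theorem can be read
off from it, so the function $\nu$, its auxiliary inequalities, the limit
in the cluster size and the contradiction all disappear. The same bound
strengthens \cite[Theorem~3 and Proposition~1]{GH}.

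Section~\ref{sec:model} fixes the model, Section~\ref{sec:outage} proves
the two-sided bound, and Section~\ref{sec:tc} deduces the capacity results.
The Appendix, which is independent of the rest, concerns the interference
tail bounds of \cite[Theorem~1]{GH}. We show that the upper bound does not
hold in the stated generality, and we give a one-line substitute.

\section{System Model and Assumptions}\label{sec:model}

\subsection{System model and notation}

The transmitters form a stationary point process $\phi$ of intensity
$\lambda$ on $\R^2$, and all use unit power. The path loss $g$ is positive
and finite on $\R^2\setminus\{o\}$, and it is integrable outside every ball
around the origin $o$. The power fading coefficients are independent and
exponential. Their common mean cancels, so we take it to be $1$. As in the
capacity analysis of \cite{GH}, there is no noise, the rate is normalized
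to $1$, and the receivers do not belong to $\phi$. Integrals without a
domain are over $\R^2$.

A transmission from $o$ to a receiver at $z\neq o$ succeeds if
$hg(z)\geq TI$. Here $T>0$ is the threshold, and
$I=\sum_x h_xg(x-z)$ is the interference from the other transmitters. Since
$\Prob(h\geq t)=e^{-t}$, the probability of success given their locations
is
\[
\prod_x\E\, e^{-Th_xg(x-z)/g(z)}=\prod_x\bigl(1-u(x)\bigr),\qquad
u(x)=\frac{Tg(x-z)}{g(z)+Tg(x-z)},
\]
with $u(z)=1$. We have $0<u\leq1$, and the assumption on $g$ shows that
$\beta_I=\int u(x)\dd x$ is finite. The success probability $P$ of the
typical link is the expectation of this product under the reduced Palm
distribution. By the definition of that distribution,
\begin{equation}\label{eq:palm}
P=\frac1\lambda\,\E\sum_{x\in\phi\cap B}\;\prod_{x'\in\phi\setminus\{x\}}
\bigl(1-u(x'-x)\bigr),\qquad B=[0,1]^2 .
\end{equation}

We use one textbook identity. If $\psi$ is a PPP with locally integrable
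intensity function $m$, and $w\geq0$ and $0\leq v\leq1$ are measurable,
then
\begin{equation}\label{eq:mecke}
\E\sum_{x\in\psi}w(x)\prod_{x'\in\psi\setminus\{x\}}\bigl(1-v(x,x')\bigr)
=\int w(x)\,m(x)\exp\Bigl(-\int v(x,x')\,m(x')\dd x'\Bigr)\dd x .
\end{equation}
This is the Mecke equation followed by the formula for the generating
functional of a PPP \cite[Theorems 4.1 and 3.9]{LP}. For example, when
$\phi$ is a PPP, \eqref{eq:palm} and \eqref{eq:mecke} give
$P=e^{-\lambda\beta_I}$.

\subsection{Neyman-Scott cluster processes}

Let the parent points form a PPP $\phi_p$ of intensity $\lambda_p$.
Independently of the others, each parent has a Poisson number of daughters
with mean $\bar c$. These are displaced from it independently with
probability density $f$. The process $\phi$ consists of all the daughters,
so $\lambda=\lambda_p\bar c$. Gaussian $f$ gives the Thomas process, and
$f$ uniform on a disk gives the Mat\'ern process. Given $\phi_p$, the
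process $\phi$ is a superposition of independent PPPs, and hence a PPP with
intensity function
\[
\Lambda(x)=\bar c\sum_{p\in\phi_p}f(x-p).
\]

Following \cite{GH}, put
\[
\beta(y)=\int u(x-y)f(x)\dd x,\qquad
\hat\beta=\sup_y\beta(y),\qquad
\kappa=\int\beta(y)f(y)\dd y,\qquad
\rho(T)=\frac{\kappa}{\hat\beta}.
\]
Then $0<\kappa\leq\hat\beta\leq1$ and, by Fubini's theorem,
$\int\beta(y)\dd y=\beta_I$. None of these quantities depends on
$\lambda_p$ or $\bar c$.

\section{Outage Probability of Poisson Cluster Processes}\label{sec:outage}

In this section we compute $P$ for the cluster process and then bound it
from both sides. Write $q(y)=1-e^{-\bar c\beta(y)}$.

\begin{lemma}[Success probability]\label{lem:ps}
\[
P=\exp\Bigl(-\lambda_p\int q(y)\dd y\Bigr)\int\bigl(1-q(y)\bigr)f(y)\dd y .
\]
\end{lemma}

\begin{IEEEproof}
For fixed $x$, the set $\psi_x=\{x-p:p\in\phi_p\}$ is a PPP of intensity
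$\lambda_p$, and
\[
\Lambda(x)=\bar c\sum_{y\in\psi_x}f(y),\qquad
\int u(x'-x)\Lambda(x')\dd x'=\bar c\sum_{y\in\psi_x}\beta(y).
\]
Condition on $\phi_p$ in \eqref{eq:palm} and apply \eqref{eq:mecke} to
$\phi$, with $m=\Lambda$. This gives
\[
P=\frac{\bar c}{\lambda}\int_B\E\Bigl[\,\sum_{y\in\psi_x}f(y)
\prod_{y'\in\psi_x}\bigl(1-q(y')\bigr)\Bigr]\dd x .
\]
Now apply \eqref{eq:mecke} to $\psi_x$, with $w=(1-q)f$ and
$v(y,y')=q(y')$, and use $\lambda=\lambda_p\bar c$.
\end{IEEEproof}

\begin{lemma}[Upper and lower bounds]\label{lem:bounds}
For all $\lambda_p,\bar c>0$,
\begin{equation}\label{eq:bounds}
\frac{\lambda\beta_I+\bar c\kappa}{1+\bar c\hat\beta}
\;\leq\;\ln\frac1P\;\leq\;\lambda\beta_I+\bar c\kappa .
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $t\geq0$ we have $t/(1+t)\leq1-e^{-t}\leq t$, so that
$\bar c\beta/(1+\bar c\hat\beta)\leq q\leq\bar c\beta$. By
Lemma~\ref{lem:ps} and $-\ln(1-s)\geq s$,
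\[
\ln\frac1P\geq\int q(y)\bigl(\lambda_p+f(y)\bigr)\dd y
\geq\frac{\bar c\,(\lambda_p\beta_I+\kappa)}{1+\bar c\hat\beta}.
\]
For the other inequality, $\lambda_p\int q(y)\dd y\leq\lambda\beta_I$, and
Jensen's inequality gives
$\int e^{-\bar c\beta(y)}f(y)\dd y\geq e^{-\bar c\kappa}$.
\end{IEEEproof}

\emph{Remarks:}
\begin{enumerate}
\item The bounds can be read as a count. Let each interferer $x$
independently block the link with probability $u(x)$. The mean number of
blockers is $\lambda\beta_I+\bar c\kappa$, of which $\bar c\kappa$ come
from the cluster of the transmitter. The merged integral is the mean number
of clusters that contain a blocker, and each such cluster contains at most
$1+\bar c\hat\beta$ blockers on average. Grouping the interferers therefore
gains at most the factor $1+\bar c\hat\beta$, and it costs the additional
term $\bar c\kappa$.
\item We have not assumed that $f$ or $g$ is isotropic, or that $g$ is
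continuous or monotone.
\end{enumerate}

\section{Transmission Capacity of Clustered Transmitters}\label{sec:tc}

Fix the permitted outage probability $\epsilon\in(0,1)$ and put
$L=\ln\frac1{1-\epsilon}$. The outage constraint $P\geq1-\epsilon$ then
reads $\ln(1/P)\leq L$. The transmission capacity is $1-\epsilon$ times the
supremum of the intensities that meet the constraint. For the PPP and for
the cluster process it is, respectively,
\[
C_p(\epsilon,T)=(1-\epsilon)\frac{L}{\beta_I},\qquad
C(\epsilon,T)=(1-\epsilon)\sup\{\lambda_p\bar c:\ \lambda_p,\bar c>0,\
P\geq1-\epsilon\}.
\]

\begin{thm}[{\cite[Theorem~2]{GH}}]\label{thm:main}
If $\epsilon\leq1-e^{-\rho(T)}$, then $C(\epsilon,T)=C_p(\epsilon,T)$.
\end{thm}

\begin{IEEEproof}
The hypothesis says that $L\hat\beta\leq\kappa$. If the outage constraint
holds, then the left inequality in \eqref{eq:bounds} gives
\[
\lambda\beta_I+\bar c\kappa\;\leq\;L+\bar cL\hat\beta\;\leq\;L+\bar c\kappa,
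\]
so $\lambda\leq L/\beta_I$. Conversely, given $0<\lambda<L/\beta_I$, take
$\bar c=(L-\lambda\beta_I)/\kappa$ and $\lambda_p=\lambda/\bar c$. The
right inequality in \eqref{eq:bounds} shows that the constraint holds.
\end{IEEEproof}

When $\lambda_p$ is prescribed, the relevant quantity is the constrained
capacity
\[
C^*(\epsilon,T)=(1-\epsilon)\lambda_p\sup\{\bar c>0:\ P\geq1-\epsilon\}.
\]
Lemma~\ref{lem:bounds} applies to it equally well.

\begin{thm}\label{thm:constrained}
For all $\epsilon\in(0,1)$ and $\lambda_p>0$,
\[
\frac{\lambda_pC_p(\epsilon,T)}{\lambda_p+\kappa/\beta_I}
\;\leq\;C^*(\epsilon,T)\;\leq\;
\frac{\lambda_pC_p(\epsilon,T)}
{\max\{0,\ \lambda_p+(\kappa-L\hat\beta)/\beta_I\}},
\]
where a zero denominator gives $+\infty$.
\end{thm}

\begin{IEEEproof}
By \eqref{eq:bounds}, the constraint holds for
$\bar c=L/(\lambda_p\beta_I+\kappa)$, and every $\bar c$ for which it holds
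satisfies $\bar c\,(\lambda_p\beta_I+\kappa-L\hat\beta)\leq L$. Now use
$(1-\epsilon)L=\beta_IC_p(\epsilon,T)$.
\end{IEEEproof}

\emph{Remarks:}
\begin{enumerate}
\item For symmetric $f$ we have
$\kappa=\int u(x)(f*f)(x)\dd x\leq\beta_I\sup(f*f)$. Using this in the
lower bound of Theorem~\ref{thm:constrained}, and omitting $\kappa$ from
the upper bound, we recover \cite[Theorem~3]{GH}.
\item Since $L=\epsilon+O(\epsilon^2)$, Theorem~\ref{thm:constrained} gives
\[
C^*(\epsilon,T)=(1-\epsilon)\Bigl(\frac{\epsilon\lambda_p}
{\lambda_p\beta_I+\kappa}+O(\epsilon^2)\Bigr),\qquad\epsilon\to0 .
\]
In \cite[Proposition~1]{GH} this is obtained by Lagrange inversion, with
error $o(\epsilon)$.
\item Some restriction on $\epsilon$ is necessary in
Theorem~\ref{thm:main}. Let $\beta_2=\int\beta(y)^2\dd y$. For fixed
$\lambda$ and $\bar c\to0$, Lemma~\ref{lem:ps} gives
\[
\ln(1/P)=\lambda\beta_I+\bar c\,(\kappa-\lambda\beta_2/2)+O(\bar c^2).
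\]
The same first-order term underlies \cite[Lemma~9]{GH}. If
$L>2\kappa\beta_I/\beta_2$, then the constraint holds strictly for
$\lambda=L/\beta_I$ and small $\bar c$. By continuity it also holds for a
slightly larger $\lambda$, so $C(\epsilon,T)>C_p(\epsilon,T)$.
\end{enumerate}

\section{Conclusions}

The equality of the clustered and Poisson transmission capacities rests on
one comparison. In $\ln(1/P)$, clustering adds $\bar c\kappa$ and then
divides by at most $1+\bar c\hat\beta$. Both changes are linear in the mean
cluster size. Hence the single condition $L\hat\beta\leq\kappa$ settles the
comparison for all cluster sizes at once, and this is exactly the condition
of Ganti and Haenggi.

\appendix[Tail Bounds for the Interference]

This appendix is not used above. Let $\phi$ be any stationary point process
and let the fading be arbitrary. Probabilities and expectations refer to
the reduced Palm distribution. Fix $y>0$, and let $D$ be the event that
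some term of $I=\sum_xh_xg(x-z)$ exceeds $y$. Let $I'$ be the sum of the
terms that do not exceed $y$, and put $V=1-\Prob(D)$ and $\varphi=\E I'/y$.
Taking expectations in $1_D\leq1_{\{I\geq y\}}\leq1_D+I'/y$ gives
\begin{equation}\label{eq:tail}
1-V\;\leq\;\Prob(I\geq y)\;\leq\;1-V+\varphi .
\end{equation}

For stationary isotropic processes with a second order product density,
\cite[Theorem~1]{GH} states the same lower bound, together with the upper
bound $1-(1-\varphi)V$. The two upper bounds differ by $\varphi(1-V)$, so
they have the same asymptotic behavior as $\varphi\to0$ and $V\to1$.
However, the argument in \cite{GH} equates $\E[I'\mid D^c]$ with $\E I'$.
This is valid for a PPP but not in general, and the stated upper bound can
fail.

For an example, take $g(x)=\|x\|^{-4}$, $h_x\equiv1$, $y=1$ and
$\|z\|\leq0.01$. Let $\phi$ be a Poisson cluster process of intensity
$\lambda=0.1/\pi$. With probability $3/5$ a cluster is a pair of points at
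distance $S/2$, and with probability $2/5$ it is the vertex set of an
equilateral triangle of side $S$. Here $S$ is uniform on $[1.1,1.15]$ and
the orientation is uniform. This process is stationary and isotropic and
has a second order product density.

Under the reduced Palm distribution, the interferers consist of a copy of
$\phi$ and, independently, the other points of a size-biased cluster
\cite[Section~5.3]{CSKM}. That cluster is a pair or a triangle, with
probability $1/2$ each. In a pair, the other point contributes more than
$1$ to $I$. In a triangle, the two other points lie at distances between
$1.09$ and $1.16$ from $z$, so each contributes between $0.55$ and $0.71$.
Hence $\Prob(I\geq1)=1$.

The copy of $\phi$ has on average $\lambda\pi=0.1$ points within distance
$1$ of $z$. Its remaining points contribute
$\lambda\int_{\|x\|\geq1}\|x\|^{-4}\dd x=0.1$ on average. Therefore
$V\geq\frac12\cdot0.9=0.45$ and
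$\varphi\leq\frac12\cdot2\cdot0.71+0.1=0.81$, so that
\[
1-(1-\varphi)V<0.92<\Prob(I\geq1).
\]
This example does not decide whether the bound of \cite{GH} holds for
Thomas and Mat\'ern processes. The bounds \eqref{eq:tail} hold in all
cases.

\end{document}
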